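\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\PP{\mathbf P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[stationary determinantal processes]{Quasi-invariance of stationary determinantal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every stationary determinantal process on $\R^d$ with a $C^2$ Hermitian kernel is quasi-invariant under compactly supported diffeomorphisms. Moreover, either the process is number rigid and its conditional measures are equivalent to Lebesgue measure, or its conditional measures are equivalent to the Poisson process.
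\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is a problem raised by G. Olshanski \cite[Problem 2]{Ol}, which can be summarized as follows.

\medskip

\textit{Which determinantal measures are quasi-invariant under a given group of transformations of the phase space, and can this be read off the correlation kernel?}

\medskip

We consider the group of compactly supported diffeomorphisms of $\R^d$. For projection kernels, the answers known to us all depend on function theory. Bufetov \cite{Bu} proved quasi-invariance for kernels on the line whose range admits division by linear functions, see also \cite{BS}. Romanov \cite{Ro} showed that such a range is a de Branges space up to a multiplier, which determines how far that method goes. Beyond the line, the results concern spaces of holomorphic functions: the Ginibre process \cite{GP,OS}, generalized Fock spaces \cite{BQ}, and Bergman spaces \cite{HS,BQ,BFQ}. For kernels of norm less than one, Georgii and Yoo \cite{GY} proved a weak Gibbs property, and quasi-invariance was studied in \cite{CD}. None of this applies to the free Fermi gas in dimension $d\ge2$, whose kernel is the Fourier transform of the indicator of a ball.

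We show that for stationary processes no function theory is needed. Under the usual smoothness assumption, invariance under translations alone forces quasi-invariance under all compactly supported diffeomorphisms.

Let $K\ne0$ be a continuous Hermitian kernel on $\R^d$, $d \ge 1$, defining an operator $0\le K\le1$ in $L^2(\R^d)$, and let $\PP_K$ be its determinantal process \cite{So}. We call $\PP_K$ \textit{stationary} if it is invariant under translations. The kernel itself need not be a function of $x-y$. For a stationary process $K(x,x)$ is a constant $\rho>0$. We say that the process has \textit{finite kinetic energy} if its two-point function satisfies
\begin{equation}\label{kin}
\rho^2-|K(x,y)|^2\le C|x-y|^2,\qquad x,y\in\R^d .
\end{equation}
This is automatic for $K\in C^2$, since the left hand side is nonnegative, depends on $x-y$ only, and vanishes at $x=y$.

\begin{theorem}\label{main-inv}
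Every stationary process $\PP_K$ with finite kinetic energy is quasi-invariant under the compactly supported diffeomorphisms of $\R^d$. More generally, it is quasi-invariant under every Borel bijection of $\R^d$ that is the identity outside a bounded set and preserves the class of Lebesgue measure.
\end{theorem}

This is a consequence of the next theorem, which identifies all conditional measures of such a process up to equivalence. We write $X$ for the random configuration and $\#_\Lambda$ for the number of its points in $\Lambda$.

\begin{theorem}\label{main}
Let $\PP_K$ be stationary with finite kinetic energy. Then exactly one of the following holds.

\textup{(I)} For every bounded Borel set $\Lambda$ of positive measure, $\#_\Lambda$ is almost surely a function of $X\setminus\Lambda$, and the conditional law of $X\cap\Lambda$ given $X\setminus\Lambda$ is almost surely equivalent to the law of $\#_\Lambda$ independent uniform points in $\Lambda$.

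\textup{(II)} For every such $\Lambda$, the conditional law of $X\cap\Lambda$ given $X\setminus\Lambda$ is almost surely equivalent to the Poisson process in $\Lambda$.
\end{theorem}

We add several comments.

(i) In the language of Ghosh and Peres \cite{GP}, the number of points is the only quantity that can be rigid for these processes, and they are tolerant subject to it. Alternative (I) was known for the Ginibre process \cite{GP} and the sine process \cite{Bu-cond}. The theorem is specific to determinantal processes: for the zeros of the planar Gaussian entire function the centre of mass is rigid as well \cite{GP}.

(ii) The kernel may or may not be a projection, and no rate of decay is assumed. The functions in its range may vanish on open sets. This happens for Weyl--Heisenberg ensembles with compactly supported windows, see section 4.

(iii) Stationarity cannot be weakened to periodicity, even for $C^2$ projection kernels with positive diagonal (example $3^\circ$).

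(iv) Olshanski asks in particular whether one can proceed by comparing $K(x,y)$ with $K(g^{-1}x,g^{-1}y)$. Our proof is a comparison of this kind. It is made along slowly varying flows, up to a gauge factor, and in the Hilbert--Schmidt norm per unit volume.

(v) The proof gives no formula for the Radon--Nikodym derivatives, and it does not tell which alternative holds for a given kernel. It does not apply to lattice processes. We do not know whether \eqref{kin} can be dropped.

\subsection{Notations and basics.}
Scalar products are linear in the first argument, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, $|\Lambda|$ is the Lebesgue measure of $\Lambda$, and $B(y,r)$ is an open ball. Constants denoted by $C$ depend only on $K$ and $d$. For a bounded set $\Lambda$, let $\pi_\Lambda=\sum_n dx_1\cdots dx_n/n!$ be the standard measure on its finite subsets. It is a multiple of the Poisson process.

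Let $V\subset L^2(\Lambda)$ be a subspace of dimension $n<\infty$, and let $P$ be the orthogonal projection onto $V$. Fix Borel representatives of an orthonormal basis $e_1,\dots,e_n$ and put $P_x=\sum_i\overline{e_i(x)}e_i$, so that $f(x)=\langle f,P_x\rangle$ for $f\in V$. The determinantal process with kernel $P$ is denoted by $\PP_V$. It has $n$ points, density $|\det e_i(x_j)|^2$ with respect to $\pi_\Lambda$, and intensity $\|P_x\|^2$. For almost every configuration $\mathbf x$ of this process, $V$ has the \textit{interpolating basis} $(\zeta_x)_{x\in\mathbf x}$, defined by $\zeta_x(z)=\delta_{xz}$, $z\in\mathbf x$.

Let $0\le M\le1$ be a trace class operator with eigenvalues $\lambda_i$ and orthonormal eigenfunctions $\varphi_i$. By the \textit{mixture representation} \cite[Theorem 7]{HKPV}, $\PP_M$ is the average of $\PP_V$, where $V$ is spanned by a random subfamily containing each $\varphi_i$ independently with probability $\lambda_i$.

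For any determinantal process with Hermitian kernel $K$ and any bounded real $\phi$ with bounded support,
\begin{equation}\label{var}
\Var\sum_{x\in X}\phi(x)=\tr(\phi K\phi)-\tr(\phi K\phi K)\le\tr(\phi K\phi).
\end{equation}
The variables $\#_\Lambda$ have finite moments of all orders.

We use the following results of Bufetov, Qiu and Shamov. Let $\mathfrak X$ be $\R^d$, or the disjoint union of $\R^d$ and a countable set with the counting measure. Let $\Lambda\subset\R^d$ be a bounded Borel set and $\Omega=\mathfrak X\setminus\Lambda$.

\begin{theorem}\cite[Lemmas 1.11, 1.12 and Theorem 1.7]{BQS}\label{BQS}
Let $0\le\mathcal K\le1$ be a locally trace class operator in $L^2(\mathfrak X)$.

\textup{(a)} The conditional law of $\PP_{\mathcal K}$ given the configuration in $\Omega$ is $\PP_M$, where $0\le M\le1$ is a trace class operator in $L^2(\Lambda)$ depending on that configuration.

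\textup{(b)} The operator $M$ can be chosen with the following property. Let $\psi_1,\dots,\psi_m\in L^2(\Lambda)$ be orthonormal, and regard the compression of $\mathcal K$ to $\operatorname{span}(\psi_i)\oplus L^2(\Omega)$ as a kernel on $\{1,\dots,m\}\sqcup\Omega$. Then its determinantal process, conditioned on the configuration in $\Omega$, is determinantal with the matrix $\langle M\psi_j,\psi_i\rangle$. In particular, $\E M$ is the compression of $\mathcal K$ to $L^2(\Lambda)$.

\textup{(c)} The tail $\sigma$-algebra of $\PP_{\mathcal K}$ is trivial.
\end{theorem}

Part (b) is the local property of \cite[Lemma 1.12]{BQS}. It is stated there for conditioning on bounded sets, and extends to $\Omega$ by the trace norm convergence in \cite[Lemma 1.11]{BQS}. By (c), a stationary $\PP_K$ is ergodic under translations.

\subsection{Outline of the argument.}
To each point $x\in X$ we attach the set $D_x$ of positions to which it can be moved while the other points stay fixed. The task is to show that $D_x=\R^d$.

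In a large window the process is a mixture of processes $\PP_V$, and $\zeta_x$ vanishes outside $D_x$. If $D_z\not\subset D_x$, then $D_x$ turns out to have density zero at $z$, so that $\nabla\zeta_x(z)=0$. Thus differentiation followed by interpolation is a block triangular operator in $V$. Its blocks correspond to the classes of points with the same set $D_x$.

By stationarity, $V$ can be chosen almost invariant under differentiation in a given direction. The triangular operator is then close to a skew-adjoint one, and a skew-adjoint triangular operator is diagonal. The difficulty is that the norm of the interpolation operator is not controlled. Proposition \ref{tri}, the main estimate of the paper, overcomes this by measuring closeness with determinants, whose second moments are explicit. It follows that translations almost preserve the blocks. Hence distant points are typically in the same class, and so there is only one class.

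Two ideas are borrowed from other settings. The passage from determinants to the Hilbert--Schmidt norm is a matrix version of division by an outer function, as in Smirnov's theorem and in Arveson's theory of subdiagonal algebras \cite{Ar}. The dilation of a kernel to a projection is taken from Lyons \cite{Ly}.

\section{Proof of Theorem \ref{main}}

By theorem \ref{BQS}(a), the conditional law of $X\cap\Lambda$ has a density $j_\Lambda(\,\cdot\mid X\setminus\Lambda)$ with respect to $\pi_\Lambda$. Define a finite measure $\mathcal C$ on pairs consisting of a point and a configuration by
\[
\int F\,d\mathcal C=\E\sum_{x\in X}e^{-|x|^2}F(x,X\setminus x).
\]
On the set $\{x\in\Lambda\}$ it has the density $e^{-|x|^2}j_\Lambda((Y\cap\Lambda)\cup x\mid Y\setminus\Lambda)$ at $(x,Y)$, with respect to the product of $dx$, $\pi_\Lambda$ and the law of $X\setminus\Lambda$. Hence the conditional distribution of $x$ given $Y$ has a jointly measurable density. Let $D(Y)\subset\R^d$ be the set where this density is positive, and put $D_x=D(X\setminus x)$ for $x\in X$. Equalities and inclusions between such sets are understood up to null sets. Almost surely $x\in D_x$ for all $x\in X$, and
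\begin{equation}\label{D}
D_x\cap\Lambda=\bigl\{y\in\Lambda:\ j_\Lambda\bigl(((X\cap\Lambda)\setminus x)\cup y\mid X\setminus\Lambda\bigr)>0\bigr\},\quad x\in X\cap\Lambda .
\end{equation}
In particular, the sets $D_x$ are covariant under each translation, almost surely. Call $x,z\in X$ \textit{equivalent} if $D_x=D_z$.

\begin{lemma}\label{generic}
Let $0\le M\le1$ be a trace class operator in $L^2(\Lambda)$, and let $\PP_M(\#_\Lambda=n)>0$. Then $\PP_M(\,\cdot\mid\#_\Lambda=n)$ is equivalent to $\PP_{V_*}$ for some $n$-dimensional subspace $V_*$.
\end{lemma}

\begin{proof}
Let $\varphi_1,\dots,\varphi_k$ be the eigenfunctions with eigenvalue $1$, and put $\mu_i=\lambda_i/(1-\lambda_i)$ for $i>k$. The $\mu_i$ are summable. By the mixture representation the conditional density is proportional to
\[
q(\mathbf x)=\sum_{k<i_1<\dots<i_{n-k}}\mu_{i_1}\cdots\mu_{i_{n-k}}
\bigl|\det(\varphi_1,\dots,\varphi_k,\varphi_{i_1},\dots,\varphi_{i_{n-k}})(\mathbf x)\bigr|^2 .
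\]
Let $g_1,\dots,g_{n-k}$ be independent copies of $\sum_{i>k}\sqrt{\mu_i}\gamma_i\varphi_i$, where the $\gamma_i$ are independent standard Gaussian variables. For almost every $\mathbf x\in\Lambda^n$ the determinant $\det(\varphi_1,\dots,\varphi_k,g_1,\dots,g_{n-k})(\mathbf x)$ is a polynomial in a finite-dimensional Gaussian vector, with second moment $(n-k)!\,q(\mathbf x)$. It is therefore almost surely zero if $q(\mathbf x)=0$, and almost surely nonzero otherwise. By Fubini's theorem, almost every realization of the span of these $n$ functions can serve as $V_*$.
\end{proof}

\begin{lemma}\label{density}
Almost surely, for all $x,z\in X$ with $D_z\not\subset D_x$, the set $D_x$ has Lebesgue density zero at $z$.
\end{lemma}

\begin{proof}
It suffices to fix a ball $\Lambda$ and consider $x,z\in X\cap\Lambda$ with $D_z\cap\Lambda\not\subset D_x$. Condition on $X\setminus\Lambda$ and $\#_\Lambda$, apply lemma \ref{generic}, and fix all points except two. As a function of the remaining two points, the determinant of a basis of $V_*$ has the form $f(x)g(z)-f(z)g(x)$. Put $F=(f,g)\colon\Lambda\to\C^2$. For almost every $(x,z)$ at which the determinant is nonzero, \eqref{D} gives
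\[
D_x\cap\Lambda=\{y:F(y)\notin\C F(z)\},\qquad D_z\cap\Lambda\subset\{y:F(y)\ne0\}.
\]
If $D_z\cap\Lambda\not\subset D_x$, then the set $Z_z=\{y:0\ne F(y)\in\C F(z)\}$ has positive measure. It contains $z$ and is disjoint from $D_x$. Distinct sets of this form are disjoint, so only countably many of them have positive measure. Almost every point of each of these is a point of density one.
\end{proof}

We now turn to the finite-dimensional estimate. Let $V\subset L^2(\Lambda)$ have dimension $n$, and let $T\colon V\to L^2(\Lambda)$ be a linear map, with Borel representatives of the functions $Te_i$ fixed. Assume that $A=PT$ is selfadjoint in $V$, and put $W=(1-P)T$.

Suppose that almost every configuration $\mathbf x$ of $\PP_V$ is partitioned, in a measurable way, into an ordered sequence of classes $\mathbf x_1,\mathbf x_2,\dots$ such that
\begin{equation}\label{triang}
(T\zeta_x)(z)=0\quad\text{for }x\in\mathbf x_i,\ z\in\mathbf x_k,\ i<k .
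\end{equation}
Let $V_k$ be the span of the $\zeta_x$ with $x\in\mathbf x_1\cup\dots\cup\mathbf x_k$, and let $Q_k$ be the orthogonal projection onto $V_k\ominus V_{k-1}$. We write $Q_x=Q_k$ for $x\in\mathbf x_k$. Note that $Q_xP_z=0$ if $z$ is in a later class than $x$. For an operator $L$ in $V$ put $\off L=L-\sum_kQ_kLQ_k$.

\begin{proposition}\label{tri}
With the expectation taken over $\PP_V$, and for $0<\delta<1$,
\begin{gather}
\E\int_0^\infty e^{-2t}\,\|\off e^{itA}\|_2^2\,dt\le4\|W\|_2^2+8\sqrt n\,\|W\|_2,\label{est1}\\
\E\,\#\{x\in\mathbf x:\|Q_xP_x\|<\delta\}\le\frac{n+|\Lambda|}{2\log(1/\delta)} .\label{est2}
\end{gather}
\end{proposition}

\begin{proof}
Let $\mathcal Ih=\sum_{x\in\mathbf x}h(x)\zeta_x$ be the interpolation operator. By \eqref{triang}, the operator $\Delta=\mathcal IT=A+\mathcal IW$ preserves each $V_k$. For $\lambda=s\pm i$, $s\in\R$, put
\[
R=R(\lambda)=(A-\lambda)^{-1},\qquad S=WR,\qquad Y=\mathcal IS .
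\]
Then $\|R\|\le1$ and $\Delta-\lambda=(1+Y)(A-\lambda)$. For almost every $s$, this operator is almost surely invertible, and
\[
(\Delta-\lambda)^{-1}=R+F,\qquad F=-R(1+Y)^{-1}Y .
\]

\emph{Step 1: a second moment.} Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $A$, with eigenvalues $a_1,\dots,a_n$. For nonrandom $h_1,\dots,h_n\in L^2(\Lambda)$, the operator $e_i\mapsto\mathcal Ih_i$ has determinant $\det h_i(x_j)/\det e_i(x_j)$. By Andr\'eief's identity and Hadamard's inequality, its second moment is at most
\begin{equation}\label{andr}
\frac1{n!}\int_{\Lambda^n}|\det h_i(x_j)|^2\,d\mathbf x=\det\langle h_i,h_j\rangle\le\prod_i\|h_i\|^2 .
\end{equation}
Take the minor of $(1+Y)^{-1}Y$ with rows $I$ and columns $I'$, and multiply it by $\det(1+Y)$. By Cramer's rule the result is the determinant of the matrix obtained from $1+Y$ on replacing its columns $I$ by the columns $I'$ of $Y$. This is a determinant of the kind just considered, with the functions $e_i+Se_i$, $i\notin I$, and $Se_j$, $j\in I'$. As $Se_i\perp V$, its second moment is at most $e^{\|S\|_2^2}\prod_{j\in I'}\|Se_j\|^2$ by \eqref{andr}.

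The operator $R$ is diagonal, and $\det(1+F^*F)$ is the sum of the squared moduli of all minors of $F$. Therefore
\[
\E\bigl[|\det(1+Y)|^2\det(1+F^*F)\bigr]\le e^{\|S\|_2^2}\sum_k\frac{\|R\|_2^{2k}\|S\|_2^{2k}}{(k!)^2}\le e^{\|S\|_2^2+2\|R\|_2\|S\|_2}.
\]
By Jensen's inequality,
\begin{equation}\label{jensen}
\E\bigl[\log|\det(1+Y)|^2+\log\det(1+F^*F)\bigr]\le\|S\|_2^2+2\|R\|_2\|S\|_2 .
\end{equation}

\emph{Step 2: integration in $s$.} Put $\phi_N(y)=\int_{-N}^N\log(s^2+y^2)\,ds$ for $y\ge0$. Since $\phi_N'(y)=4\arctan(N/y)$, this function is increasing and concave. For any $\mu\in\C$ we thus have
\[
\sum_\pm\int_{-N}^N\log|\mu-(s\pm i)|^2ds\ge\sum_\pm\phi_N(|\Im\mu\mp1|)\ge\phi_N(0)+\phi_N(2).
\]
Applying this to the eigenvalues of $\Delta$ gives
\begin{multline*}
\sum_\pm\int_{-N}^N\log|\det(1+Y)|^2ds\\
\ge\sum_{j=1}^n\Bigl(\phi_N(0)+\phi_N(2)-2\int_{-N}^N\log\bigl((s-a_j)^2+1\bigr)ds\Bigr).
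\end{multline*}
The right hand side is nonrandom. It tends to zero as $N\to\infty$, because the last integral is $\phi_N(1)+o(1)$ and $\phi_N'\to2\pi$ uniformly on $[0,2]$. For either sign, $\int\|R\|_2^2\,ds=\pi n$ and $\int\|S\|_2^2\,ds=\pi\|W\|_2^2$. Integrating \eqref{jensen} over $[-N,N]$ and letting $N\to\infty$, we obtain
\begin{equation}\label{logdet}
\E\sum_\pm\int_\R\log\det(1+F^*F)\,ds\le2\pi\bigl(\|W\|_2^2+2\sqrt n\,\|W\|_2\bigr).
\end{equation}

\emph{Step 3: factorization.} In an orthonormal basis adapted to the flag $(V_k)$, write $1+F^*F=\Gamma^*\Gamma$ with $\Gamma$ upper triangular and $\Gamma_{jj}>0$. Then $\Gamma^{-1}$ is a contraction preserving the flag, and
\begin{align*}
\|F\Gamma^{-1}\|_2^2&=\tr F^*F(1+F^*F)^{-1}\le\log\det(1+F^*F),\\
\|1-\Gamma^{-1}\|_2^2&\le2\sum_j(1-1/\Gamma_{jj})\le2\sum_j\log\Gamma_{jj}=\log\det(1+F^*F).
\end{align*}
The operator $(R+F)\Gamma^{-1}$ preserves the flag, and $R$ differs from it by $R(1-\Gamma^{-1})-F\Gamma^{-1}$. Hence
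\[
\sum_{k>i}\|Q_kRQ_i\|_2^2\le4\log\det(1+F^*F).
\]
Since $R(s+i)^*=R(s-i)$, the two signs together control all off-diagonal blocks of $R(s+i)$. Finally, $R(s+i)=i\int_0^\infty e^{its-t}e^{-itA}dt$, so by Plancherel's theorem
\[
2\pi\int_0^\infty e^{-2t}\|\off e^{itA}\|_2^2\,dt=\int_\R\|\off R(s+i)\|_2^2\,ds .
\]
Now \eqref{est1} follows from \eqref{logdet}.

\emph{Step 4: proof of \eqref{est2}.} Let $\nu$ be the number of points counted there. In an orthonormal basis adapted to the flag the matrix $(e_i(x_j))$ is block triangular. Hadamard's inequality for its diagonal blocks gives
\[
|\det e_i(x_j)|^2\le\prod_{x\in\mathbf x}\|Q_xP_x\|^2\le\delta^{2\nu}\prod_{x\in\mathbf x}(1+\|P_x\|^2).
\]
Thus $\E\,\delta^{-2\nu}\le(|\Lambda|+n)^n/n!\le e^{|\Lambda|+n}$, and Jensen's inequality finishes the proof.
\end{proof}

The proposition will be applied to operators of the form
\begin{equation}\label{T}
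T=-i\,v\cdot\nabla-\tfrac i2\dv v+w,
\end{equation}
where the vector field $v$ and the function $w$ are real, smooth, and compactly supported in an open set $\Lambda$. We regard $T$ as the selfadjoint generator of the unitary group $e^{itT}$ of weighted shifts along the flow of $v$. Its domain contains every $f\in L^2(\R^d)$ whose restriction to $\Lambda$ is in the Sobolev space $H^1(\Lambda)$. The next lemma is proved at the end of the section.

\begin{lemma}\label{window}
Let $\omega\in\R^d$ be a unit vector, $\ell\ge1$ and $\varepsilon>0$. There exist bounded open sets $\Lambda_0\subset\Lambda$, an operator \eqref{T}, and a random finite-dimensional subspace $V\subset H^1(\Lambda)$, defined jointly with $X$, such that

\textup{(a)} $|\Lambda|=4^d|\Lambda_0|$, and $\Lambda$ contains the $(2\ell+2)$-neighbourhood of $\Lambda_0$, on which $v=\omega$;

\textup{(b)} given $V$ and $X\setminus\Lambda$, the configuration $X\cap\Lambda$ has law $\PP_V$;

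\textup{(c)} $\E P$ is the compression of $K$ to $L^2(\Lambda)$;

\textup{(d)} $\E\|(1-P)TP\|_2^2\le\varepsilon|\Lambda|$.
\end{lemma}

Let us draw some consequences. Given $V$ and all points of $X$ except a point $x\in\Lambda$, this point has density proportional to $|\zeta_x|^2$, by (b). Since $x\in D(X\setminus x)$ almost surely, it follows that
\begin{equation}\label{supp}
\zeta_x=0\quad\text{almost everywhere in }\Lambda\setminus D_x .
\end{equation}
Partition $X\cap\Lambda$ into equivalence classes. Order them by increasing value of $\int_{D_x}e^{-|y|^2}dy$, breaking ties by a fixed measurable rule. If $z$ is in a later class than $x$, then $D_z\not\subset D_x$. By lemma \ref{density} and \eqref{supp}, $\zeta_x$ then vanishes on a set of density one at $z$.

A Sobolev function is approximately differentiable almost everywhere, and its approximate gradient equals the weak one \cite[Section 6.1.3]{EG}. Apply this to a basis of $V$, chosen before $X\cap\Lambda$ is sampled. The points of $X$ almost surely avoid the exceptional null set. Therefore $\nabla\zeta_x(z)=0$, and \eqref{triang} holds. So proposition \ref{tri} applies conditionally on $V$ and $X\setminus\Lambda$. Note that $\E n=\rho|\Lambda|$ by (c).

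We need two more estimates. Put $\dist(f,g)=\min_{|c|=1}\|f-cg\|$. By Duhamel's formula, $\|e^{itT}P-e^{itA}P\|_2\le t\|W\|_2$ for $t\ge0$. For $y\in\Lambda_0$ and $t\le2\ell$, part (a) shows that $(e^{itT}f)(y)$ equals $f(y+t\omega)$ times a unimodular factor independent of $f$. Also $(e^{itA}f)(y)=\langle f,e^{-itA}P_y\rangle$. Hence
\begin{equation}\label{shift}
\E\int_{\Lambda_0}\dist\bigl(P_{y+t\omega},e^{-itA}P_y\bigr)^2dy\le t^2\varepsilon|\Lambda|,\qquad0\le t\le2\ell .
\end{equation}
Next, choose a unimodular $c(x,y)$ with $cK=|K|$. By (c) and \eqref{kin}, for almost all $x,y\in\Lambda$,
\begin{equation}\label{cont}
\E\|P_x-c(x,y)P_y\|^2=2\rho-2|K(x,y)|\le C|x-y|^2 .
\end{equation}

\begin{lemma}\label{one}
Almost surely all points of $X$ are equivalent.
\end{lemma}

\begin{proof}
Fix $r,\delta\in(0,1)$. Put $b=|B(0,r)|$, $N(y)=\#_{B(y,r)}$, and
\[
\eta=\frac1{\log(1/\delta)}+r^{2/d}+\frac r{\delta^2}.
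\]
Let $\Sigma(y,y')$ be the number of pairs of inequivalent points $x\in B(y,r)$, $z\in B(y',r)$ of $X$. By stationarity, $\E\,\Sigma(y,y+u)=s(u)$ does not depend on $y$. We first show that for every unit vector $\omega$ and every $\ell\ge1$
\begin{equation}\label{tube}
\frac1\ell\int_\ell^{2\ell}s(t\omega)\,dt\le C\bigl(b^2\eta+\ell^{-1/2}\bigr).
\end{equation}

Apply lemma \ref{window}, and let $\Lambda_1$ be the $2\ell$-neighbourhood of $\Lambda_0$. For $y\in\Lambda_1$, call a point $x\in X\cap B(y,r)$ \textit{bad for} $y$ if $\|Q_xP_x\|<\delta$ or $\dist(P_x,P_y)>\delta/4$. Let $N_*(y)$ be the number of such points. We claim that
\begin{equation}\label{bad}
\E\int_{\Lambda_1}N_*(y)\,dy\le Cb\eta|\Lambda| .
\end{equation}
Points of the first kind are handled by \eqref{est2}. For the second kind, let $\widetilde P_x$ be the mean of $c(x,y)P_y$ over $y\in B(x,r^{1/d})$. This vector is the projection onto $V$ of a function of squared norm $|B(0,r^{1/d})|^{-1}$, so $\|\widetilde P_x\|^2\le C/r$. By \eqref{cont}, $\E\|P_x-\widetilde P_x\|^2\le Cr^{2/d}$. For $|x-y|<r$ the event $\dist(P_x,P_y)>\delta/4$ has probability at most $Cr^2/\delta^2$, again by \eqref{cont}. Thus
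\[
\E\bigl[\|P_x\|^2\,;\ \dist(P_x,P_y)>\delta/4\bigr]\le C\bigl(r^{2/d}+r/\delta^2\bigr).
\]
Since $\|P_x\|^2$ is the intensity of $\PP_V$, integration in $x$ and $y$ proves \eqref{bad}.

For $y\in\Lambda_0$, $t\in[\ell,2\ell]$ and $y'=y+t\omega$, put
\[
\theta=\dist\bigl(P_{y'},e^{-itA}P_y\bigr)+\bigl\|(\off e^{itA})P_{y'}\bigr\|+\bigl\|(\off e^{-itA})P_y\bigr\| .
\]
Let $x\in B(y,r)$ and $z\in B(y',r)$ be inequivalent points of $X$ which are not bad for $y$ and $y'$ respectively. Suppose that $z$ is in the later class. Then $Q_xP_z=0$, so $\|Q_xP_{y'}\|\le\delta/4$, and
\[
\delta\le\|Q_xP_x\|\le\frac\delta4+\|Q_xP_y\|\le\frac\delta4+\theta+\|Q_xe^{itA}Q_xP_{y'}\|\le\frac\delta2+\theta .
\]
The other case is symmetric, with $e^{-itA}$ in place of $e^{itA}$. We conclude that
\begin{equation}\label{three}
\Sigma(y,y')\le N_*(y)N(y')+N(y)N_*(y')+N(y)N(y')\mathbf 1_{\{\theta\ge\delta/2\}} .
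\end{equation}

Take the expectation of \eqref{three} and average over $y\in\Lambda_0$ and $t\in[\ell,2\ell]$. The left hand side becomes that of \eqref{tube}. For any operator $L$ in $V$ we have $\int_\Lambda\|LP_y\|^2dy=\|L\|_2^2$. Hence, by \eqref{est1} and \eqref{shift}, the average of $\E\theta^2$ is at most $Ce^{4\ell}(\varepsilon+\sqrt\varepsilon)$. By the Cauchy--Schwarz inequality, the contribution of the last term in \eqref{three} tends to zero with $\varepsilon$.

Each of the first two terms contributes at most
\[
\frac1{|\Lambda_0|}\int_{\Lambda_1}\E\,N_*(y)N_\pm(y)\,dy,\qquad N_\pm(y)=\frac1\ell\int_\ell^{2\ell}N(y\pm t\omega)\,dt .
\]
Here $N_\pm(y)=\sum_{x\in X}\phi(x)$ with $0\le\phi\le2/\ell$ and $\int\phi=b$. By \eqref{var} it has mean $\rho b$ and variance at most $C/\ell$. Since $N_*\le N$,
\[
\E\,N_*(y)N_\pm(y)\le\rho b\,\E N_*(y)+C\ell^{-1/2}.
\]
Using \eqref{bad} and letting $\varepsilon\to0$, we get \eqref{tube}.

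Let $\sigma(U)$ be the expected number of pairs of inequivalent points $x,z\in X$ with $x\in[0,1]^d$ and $z-x\in U$. Put $U_\ell=\{\ell+2\le|u|\le2\ell-2\}$. Integrating \eqref{tube} over $\omega$, we obtain
\[
b^2\sigma(U_\ell)\le\int_{\ell\le|u|\le2\ell}s(u)\,du\le C\ell^d\bigl(b^2\eta+\ell^{-1/2}\bigr).
\]
Thus $\limsup\ell^{-d}\sigma(U_\ell)\le C\eta$ as $\ell\to\infty$. Choosing first $\delta$ and then $r$, we can make $\eta$ arbitrarily small. So $\sigma(U_\ell)=o(\ell^d)$.

Let $\mathcal A$ be the event that $B(0,a)$ contains two inequivalent points. On $\mathcal A$, every point of $X$ in $U'_\ell=\{\ell+2+a\le|u|\le2\ell-2-a\}$ is inequivalent to at least one of these two. Together with \eqref{var} this gives
\[
\rho|U'_\ell|\,\PP_K(\mathcal A)-(\rho|U'_\ell|)^{1/2}\le\E\bigl[\#_{U'_\ell};\mathcal A\bigr]\le|B(0,a)|\,\sigma(U_\ell)=o(\ell^d).
\]
Hence $\PP_K(\mathcal A)=0$ for every $a$.
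\end{proof}

\begin{lemma}\label{all}
Almost surely $D_x=\R^d$ for all $x\in X$.
\end{lemma}

\begin{proof}
By stationarity there is a function $0\le p\le\rho$ such that
\[
\E\sum_{x\in X\cap U}|(x+U')\setminus D_x|=|U|\int_{U'}p
\]
for Borel sets $U,U'$. Fix a unit vector $\omega$, $t\ge0$ and $r\in(0,1)$, and apply lemma \ref{window} with $\ell\ge t$. Let $x\in X\cap\Lambda$. By lemma \ref{one} and \eqref{supp}, all functions of the interpolating basis vanish almost everywhere in $\Lambda\setminus D_x$. So $P_y=0$ for almost every $y$ in this set, and
\[
|\Lambda_0|\int_{B(t\omega,r)}p\le\E\int_{\Lambda_0}\int_{B(x+t\omega,r)}\|P_x\|^2\,\mathbf 1_{\{P_y=0\}}\,dy\,dx .
\]
If $P_y=0$, then $\|P_x\|\le\dist(e^{-itA}P_x,P_{x+t\omega})+\dist(P_{x+t\omega},P_y)$. Use \eqref{shift} and \eqref{cont}, and let $\varepsilon\to0$. It follows that the mean of $p$ over any ball of radius $r$ is at most $Cr^2$. Therefore $p=0$ almost everywhere.
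\end{proof}

We can now complete the proof of the theorem. Let $\Lambda$ be a ball. By \eqref{D} and lemma \ref{all}, for almost every $X\setminus\Lambda$ and every $n$, the indicator of the set $\{j_\Lambda>0\}\subset\Lambda^n$ is almost everywhere independent of each of its $n$ arguments. It is thus almost everywhere constant. In other words, the conditional law in $\Lambda$ is equivalent to the restriction of $\pi_\Lambda$ to a certain set of values of $\#_\Lambda$. Conditioning further, we get the same assertion for any Borel subset of $\Lambda$.

It remains to find these values. Let $\mathcal N_\Lambda(X)$ be the set of $k\in\Z$ such that, given $X\setminus\Lambda$, there are $\#_\Lambda(X)+k$ points in $\Lambda$ with positive probability. By theorem \ref{BQS}(a) and the mixture representation, $\mathcal N_\Lambda$ is an interval of integers, and it contains $0$ almost surely. For balls $\Lambda\subset\Lambda'$ the preceding paragraph gives
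\[
\mathcal N_\Lambda=\mathcal N_{\Lambda'}\cap[-\#_\Lambda,\infty)\quad\text{almost surely}.
\]
Hence the union $\mathcal N$ of the intervals $\mathcal N_\Lambda$ over an exhausting sequence of balls does not depend on the sequence, and $\mathcal N_\Lambda=\mathcal N\cap[-\#_\Lambda,\infty)$. The interval $\mathcal N$ is invariant under translations of $X$, so by ergodicity it is nonrandom.

Let $k\in\mathcal N$. Obtain $X'$ from $X$ by resampling in a ball $\Lambda$ according to the conditional law. Then $X'$ has law $\PP_K$. If $\Lambda$ is large, then $\#_\Lambda(X')=\#_\Lambda(X)+k$ with positive probability, and on this event $\mathcal N(X')=\mathcal N(X)-k$. Thus $\mathcal N=\mathcal N-k$ for every $k\in\mathcal N$. An interval with this property is either $\{0\}$ or $\Z$. These two cases are alternatives (I) and (II), and theorem \ref{main} follows.

\medskip

We still have to prove lemma \ref{window}. First we bring the kernel to a normal form. Recovering a kernel from its products along cycles is a standard device, cf. \cite{St}.

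\begin{lemma}\label{gauge}
After $K$ is conjugated by a continuous unimodular function, which does not change $\PP_K$, the following holds for some real skew-symmetric matrix $J$. Each of the operators $K$ and $G=\sqrt{K-K^2}$ has a kernel of the form
\[
e^{iJx\cdot y}k(x-y),\qquad\text{where}\quad k,\ \nabla k,\ |Ju|\,k(u)\in L^2(\R^d).
\]
\end{lemma}

\begin{proof}
The minors $\det K(x_i,x_j)$ are continuous and translation invariant, and hence so is $|K(x,y)|$. Join distinct $x,y\in\R^d$ by an edge if $K(x,y)\ne0$. This graph is connected and translation invariant. For a cycle $x_1,\dots,x_m,x_{m+1}=x_1$ consider $\prod_iK(x_i+a,x_{i+1}+a)$ as a function of $a\in\R^d$.

Suppose that $m\ge3$ and the cycle has no chords. The corresponding minor equals $\pm2$ times the real part of this product, plus terms depending only on $|K|$. So the product takes at most two values, and by continuity it is constant. Splitting along chords, we see that the product is constant for every cycle. Therefore
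\[
K(x+a,y+a)=\alpha(a,x)K(x,y)\overline{\alpha(a,y)}
\]
for a unique unimodular $\alpha$ with $\alpha(a,0)=1$. It is given by products along paths, so it is continuous. By uniqueness,
\[
\alpha(a,b)\alpha(a+b,x)=\alpha(a,b+x)\alpha(b,x).
\]
By Bargmann's classification \cite{Ba}, every continuous unimodular solution of this equation has the form
\[
\alpha(a,x)=e^{iJx\cdot a}\frac{\vartheta(a+x)}{\vartheta(a)\vartheta(x)}
\]
with $J$ real and skew-symmetric, and $\vartheta$ continuous and unimodular. Replace $K$ by $\overline{\vartheta(x)}K(x,y)\vartheta(y)$. Then $K(x,y)=e^{iJx\cdot y}K(x-y,0)$, and $K$ commutes with the unitary operators $(\tau_af)(x)=e^{iJx\cdot a}f(x-a)$.

Since the kernel $K$ is continuous, the images under $\sqrt K$ of an approximate identity at $0$ converge in $L^2$ to a function $k_0$. It satisfies $\sqrt Kf=\int f(y)\,\tau_yk_0\,dy$ for continuous compactly supported $f$, and $\langle\tau_ak_0,k_0\rangle=K(0,a)$. For a unit vector $\omega$, let $\mu$ be the spectral measure of $k_0$ for the group $t\mapsto\tau_{t\omega}$. By \eqref{kin}, $|\widehat\mu(t)|^2\ge|\widehat\mu(0)|^2-Ct^2$. Hence $\iint(s-s')^2d\mu\,d\mu<\infty$, so $\mu$ has a finite second moment and $k_0$ is in the domain of the generator.

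The operators $K$ and $G$ have kernels $(\tau_yk)(x)$, with $k=\sqrt Kk_0$ and $k=\sqrt{1-K}\,k_0$ respectively. These functions are in the domain of the generator too, that is, $\omega\cdot\nabla k-i(Ju\cdot\omega)k\in L^2$. Selfadjointness means that $k(-u)=\overline{k(u)}$, and this gives $\omega\cdot\nabla k+i(Ju\cdot\omega)k\in L^2$. So both summands are in $L^2$.
\end{proof}

\begin{proof}[Proof of lemma \ref{window}]
\emph{The operator.} Write $x=x'+x''$ with $x'\in\operatorname{Ran}J$, $x''\in\ker J$, and let $\nabla'$, $\nabla''$ be the corresponding gradients. Fix a real $\chi_0\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. For $L_2\ge L_1\ge1$ put $\tilde x=x'/L_1+x''/L_2$ and
\begin{gather*}
\Lambda=\{|\tilde x|<2\},\qquad\Lambda_0=\{|\tilde x|<1/2\},\qquad\chi(x)=\chi_0(\tilde x),\\
h=2\chi\,J\omega\cdot x,\qquad v=(2J)^{-1}\nabla'h+\chi\,\omega'',\qquad w=h-Jv\cdot x .
\end{gather*}
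The inverse is taken on $\operatorname{Ran}J$. Then $v=\omega$ for $|\tilde x|<1$, so (a) holds when $L_1$ is large. Moreover $2Jv=\nabla'h$, and
\[
|v|\le C,\qquad|\nabla v|\le C/L_1,\qquad|h|\le CL_1,\qquad|\nabla''h|\le CL_1/L_2 .
\]

Define $T$ by \eqref{T}. By lemma \ref{gauge} the operators $TK$ and $TG$ are Hilbert--Schmidt. Put $[T,K]=TK-(TK)^*$, and likewise for $G$. With $u=x-y$, a direct computation shows that the kernel of either commutator is $e^{iJx\cdot y}$ times
\begin{multline*}
-i\bigl(v(x)-v(y)\bigr)\cdot\nabla k(u)-\tfrac i2\bigl(\dv v(x)+\dv v(y)\bigr)k(u)\\
+\bigl(h(x)-h(y)-J(v(x)+v(y))\cdot u\bigr)k(u).
\end{multline*}
To estimate the last term, write
\[
h(x)-h(y)=\int_0^12Jv(x-su')\cdot u'\,ds+h(y+u'')-h(y).
\]
We find that the kernel is bounded in modulus by $C$ times
\[
\min\Bigl(1,\frac{|u|}{L_1}\Bigr)\bigl(|\nabla k(u)|+|u'||k(u)|\bigr)+\frac{|k(u)|}{L_1}+L_1\min\Bigl(1,\frac{|u''|}{L_2}\Bigr)|k(u)| .
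\]
By dominated convergence, the $L^2$ norm of this function of $u$ can be made arbitrarily small by choosing first $L_1$ and then $L_2$ large. The kernel vanishes unless $x\in\Lambda$ or $y\in\Lambda$. So we can arrange that
\begin{equation}\label{comm}
2\|[T,K]\|_2^2+2\|[T,G]\|_2^2+16\le\varepsilon|\Lambda| .
\end{equation}

\emph{The subspace.} The operator $T$ acts in $L^2(\Lambda)$ and is zero on the orthogonal complement. By the Weyl--von Neumann theorem \cite[Theorem X.2.1]{Ka}, there is a selfadjoint $T'$ in $L^2(\Lambda)$ with $\|T-T'\|_2\le1$ which has an orthonormal eigenbasis $(f_j)$. Extend $T'$ by zero, and complete $(f_j)$ to an orthonormal basis of $L^2(\R^d)$. The operator
\[
\mathcal K=\begin{pmatrix}K&G\\G&1-K\end{pmatrix}
\]
is an orthogonal projection in $L^2(\R^d)\oplus L^2(\R^d)$. Identify the second summand with $\ell^2$ by means of the chosen basis. Then $\mathcal K$ defines a determinantal process on the disjoint union $\mathfrak X$ of $\R^d$ and a countable set, and the restriction of this process to $\R^d$ is $\PP_K$.

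Sample the process in $\Omega=\mathfrak X\setminus\Lambda$, and let $M$ be as in theorem \ref{BQS}. Then sample $V$ from the mixture representation of $M$, with a measurable choice of eigenfunctions. Finally sample $X\cap\Lambda$ from $\PP_V$. The configuration $X$ obtained in $\R^d$ has law $\PP_K$, and (b) and (c) hold.

Let $(g_j)$ be an orthonormal basis of $L^2(\Lambda)$ consisting of functions from $C_c^\infty(\Lambda)$. A function $f\in L^2(\Lambda)$ is in $H^1(\Lambda)$ if and only if $\sum_{i,j}|\langle f,\partial_ig_j\rangle|^2<\infty$, provided the $g_j$ are chosen, as they can be, to span a dense subspace of $H_0^1(\Lambda)$. By (c),
\[
\E\sum_{i,j}\|P\partial_ig_j\|^2=\sum_{i,j}\|\sqrt K\partial_ig_j\|^2=\sum_i\int_\Lambda\|\partial_{y_i}\tau_yk_0\|^2dy .
\]
This is finite, since $k_0$ is in the domains of the generators of the $\tau_a$. So $V\subset H^1(\Lambda)$ almost surely.

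\emph{Proof of \textup{(d)}.} Let $T_m$ and $T'_m$ be the compressions of $T$ and $T'$ to the span of $f_1,\dots,f_m$, and let $\psi_1,\dots,\psi_m$ be an orthonormal eigenbasis of $T_m$ in this span. Consider the process on $\{1,\dots,m\}\sqcup\Omega$ from theorem \ref{BQS}(b). On this space $S_m=T_m\oplus T'_m$ is multiplication by a finitely supported function. By \eqref{var}, the sum of this function over the configuration has variance
\[
\tr(S_m^2\mathcal K)-\tr(S_m\mathcal KS_m\mathcal K)=\tfrac12\|[S_m,\mathcal K]\|_2^2 .
\]
Its conditional variance given the configuration in $\Omega$ is $\tr(T_m^2M)-\tr(T_mMT_mM)$. The latter is not less than the mean, over the choice of $V$ given $M$, of
\[
\tr(T_m^2P)-\tr(T_mPT_mP)=\|(1-P)T_mP\|_2^2 .
\]
Indeed, the eigenfunctions $\varphi_i$ and $\varphi_j$ of $M$ are both selected with probability at least $\lambda_i\lambda_j$, also when $i=j$. Since the mean conditional variance does not exceed the variance,
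\[
\E\|(1-P)T_mP\|_2^2\le\tfrac12\|[S_m,\mathcal K]\|_2^2 .
\]

Let $m\to\infty$. We have $T_mf\to Tf$ for $f\in V$. The products of $T_m$ and $T'_m$ with $K$ and $G$ converge in the Hilbert--Schmidt norm, because $T'K$, $T'G$ and $T-T'$ are Hilbert--Schmidt. The four blocks of $[S_m,\mathcal K]$ are
\[
[T_m,K],\qquad T_mG-GT'_m,\qquad T'_mG-GT_m,\qquad-[T'_m,K].
\]
Their limits are within Hilbert--Schmidt distance $2$ of $[T,K]$, $[T,G]$, $[T,G]$ and $-[T,K]$ respectively. Fatou's lemma and \eqref{comm} now give (d).
\end{proof}

\section{Proof of Theorem \ref{main-inv}}

Let $g$ be a bijection as in the theorem, and let $\Lambda$ be a ball outside which $g$ is the identity. Then $g$ changes neither $X\setminus\Lambda$ nor $\#_\Lambda$, and it preserves the class of Lebesgue measure on $\Lambda^n$ for every $n$. In both alternatives of theorem \ref{main} it therefore preserves the class of almost every conditional measure in $\Lambda$. Integrating over $X\setminus\Lambda$, we see that $g$ preserves the class of $\PP_K$. \qed

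\subsection{Extensions and modifications}

In this subsection $\PP_K$ is stationary with finite kinetic energy.

A. In \cite{Bu,BQ,BFQ} quasi-invariance is derived from the equivalence of reduced Palm measures. In our setting the relations between these measures follow from theorem \ref{main}.

\begin{corollary}
For every $k\ge1$, the reduced Palm measures of $\PP_K$ at almost all $k$-tuples of points lie in one measure class. In case \textup{(I)} these classes are singular to each other and to $\PP_K$. In case \textup{(II)} they all coincide with the class of $\PP_K$.
\end{corollary}

\begin{proof}
Let $\Lambda$ be a ball so large that $\PP_K(\#_\Lambda\ge k)>0$. Over $\Lambda^k$, the reduced Campbell measure of order $k$ has the density
\[
j_\Lambda\bigl((Y\cap\Lambda)\cup\{x_1,\dots,x_k\}\mid Y\setminus\Lambda\bigr).
\]
In case (II) it is positive almost everywhere. In case (I) it is positive exactly when $\#_\Lambda(Y)+k$ equals the number of points prescribed by $Y\setminus\Lambda$. Neither condition involves $x_1,\dots,x_k$, and the conditions in case (I) are incompatible for different $k\ge0$. It remains to let $\Lambda$ increase to $\R^d$.
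\end{proof}

B. In case (I) the action of the diffeomorphism group is also ergodic. For a ball $\Lambda$, choose a countable group of diffeomorphisms supported in $\Lambda$ which can translate any finite family of disjoint closed rational balls in $\Lambda$ independently by small rational vectors. It acts ergodically on the connected manifold of $n$-point subsets of $\Lambda$. By theorem \ref{main}, an invariant event is then determined by $X\setminus\Lambda$ up to a null set. As $\Lambda$ is arbitrary, the event is trivial by theorem \ref{BQS}(c).

\section{Examples}

$1^\circ$. (Translation invariant kernels.) Let
\[
K(x,y)=\int_{\R^d}\varphi(\xi)e^{2\pi i\xi\cdot(x-y)}d\xi,\qquad0\le\varphi\le1 .
\]
The theorems apply to every measurable $\varphi\ne0$ with $\int(1+|\xi|^2)\varphi\,d\xi<\infty$. The integral of $|\xi|^2\varphi$ is, up to a constant, the kinetic energy per unit volume of the corresponding state of free fermions, which explains the name of condition \eqref{kin}. In particular, the Fermi gas is quasi-invariant in every dimension and for every bounded measurable Fermi sea.

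If $d=1$ and $\varphi$ is the indicator of a finite union of bounded intervals, the process is number rigid \cite{BDQ}, so (I) holds. A single interval gives the sine process. If $\|\varphi\|_\infty<1$, a bounded set is empty with positive conditional probability \cite{GY}, so (II) holds.

$2^\circ$. (Weyl--Heisenberg ensembles \cite{APRT}.) Let $g\in L^2(\R^m)$, $\|g\|=1$. For $z=(a,b)\in\R^{2m}$ put $g_z(s)=e^{2\pi ib\cdot s}g(s-a)$. Then $K(z,z')=\langle g_{z'},g_z\rangle$ is a projection kernel on $\R^{2m}$, and its process is stationary. Since $1-|K(z,z')|^2\le\|g_{z'-z}-g\|^2$, the theorems apply whenever $\nabla g$ and $|s|g$ are in $L^2$.

For $m=1$ the Gaussian window gives the Ginibre process, and the Hermite functions give the higher Landau levels. If $g$ has compact support, then $K(\cdot,z')$ vanishes for all large $|a|$. The range of $K$ then has no unique continuation property, and the process is nevertheless quasi-invariant.

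$3^\circ$. (Splines.) Let $K$ be the orthogonal projection in $L^2(\R)$ onto the space of cubic splines with integer knots. Its kernel is $C^2$, positive on the diagonal, and invariant under integer translations. The space contains a nonzero function supported in $[0,4]$. The compression of $K$ to this interval thus has the eigenvalue $1$, and the interval almost surely contains a point. A sufficiently short interval, on the other hand, is empty with positive probability. Since a compactly supported diffeomorphism maps one interval onto the other, $\PP_K$ is not quasi-invariant.

\end{document}
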